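\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in, footskip=1cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\balp}{{\boldsymbol\alpha}}
\newcommand{\bbet}{{\boldsymbol\beta}}
\newcommand{\bphi}{{\boldsymbol\varphi}}

\begin{document}
\title[Mean values and incidences]{Sharp mean value estimates\\ by counting incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wooley's sharp mean value estimates for bivariate exponential sums that are
linear in one variable. These include the bound
\[
\int_{[0,1)^k}\biggl| \sum_{1\le h,z\le X}e(hz\alpha_1+\ldots +hz^k\alpha_k)\biggr|^{s}\d\balp
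\ll X^\varepsilon\bigl( X^s+X^{2s-k(k+3)/2}\bigr),
\]
valid for all $k\ge 1$ and $s>0$. We deduce them from an inequality for incidences between points and graphs of
polynomials modulo a prime power. That inequality is proved by changes of variable and H\"older's inequality, with no
Fourier analysis and no appeal to any other mean value theorem.
\end{abstract}

\maketitle

\section{Introduction}
Decoupling \cite{BDG2016} and efficient congruencing \cite{Woo2019} give sharp bounds for the moments of exponential
sums attached to Vinogradov's system, and both methods exploit its invariance under translations and dilations.
Wooley \cite{Woo2026b} has recently obtained sharp bounds for a family of bivariate sums without this invariance. The
purpose of this paper is to prove the three theorems of \cite{Woo2026b}, in full and from first principles, by a much
shorter argument.

Write $e(\theta)={\rm e}^{2\pi{\rm i}\theta}$ and $\sigma_k=k(k+1)/2$. Given
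$\varphi_1,\ldots,\varphi_k\in\Z[t]$, put
\[
\Phi(z;\balp)=\alpha_1\varphi_1(z)+\ldots+\alpha_k\varphi_k(z)
\]
and
\[
B_{s,k}(X;\bphi)=\int_{[0,1)^k}\biggl|\sum_{1\le z\le X}\sum_{1\le h\le X}e\bigl(h\Phi(z;\balp)\bigr)\biggr|^s\d\balp .
\]
This mean value is denoted by $B_{s,k}(X)$ when $\varphi_j(t)=t^{j-1}$ $(1\le j\le k)$.

\begin{theorem}[Wooley]\label{t1}
For $k\ge 2$, real $s>0$ and $\varepsilon>0$, we have
\[
B_{s,k}(X)\ll X^\varepsilon\bigl(X^s+X^{2s-k(k+1)/2}\bigr).
\]
\end{theorem}

The two terms correspond to square-root cancellation and to the contribution of a small box about the origin. Before
\cite{Woo2026b}, divisor function methods had given this bound for even integers $s\le k+1$ (see
\cite[Theorem 2.1]{BW2017} and \cite[Lemma 2.1]{Woo2015}). Square-root cancellation persists for every system of
polynomials whose Wronskian
\[
W(t)=\det\bigl(\varphi_j^{(i-1)}(t)\bigr)_{1\le i,j\le k}
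\]
is not the zero polynomial.

\begin{theorem}[Wooley]\label{t2}
Let $k\ge 1$, and let $\varphi_1,\ldots,\varphi_k\in\Z[t]$ have non-zero Wronskian. For real $s$ with
$0<s\le k(k+1)/2$ and for $\varepsilon>0$, we have $B_{s,k}(X;\bphi)\ll X^{s+\varepsilon}$.
\end{theorem}

When $\varphi_j(t)=t^j$ $(1\le j\le k)$, we denote the mean value by $C_{s,k}(X)$. Here the range of square-root
cancellation is longer.

\begin{theorem}[Wooley]\label{t3}
For $k\ge 1$, real $s>0$ and $\varepsilon>0$, we have
\[
C_{s,k}(X)\ll X^\varepsilon\bigl(X^s+X^{2s-k(k+3)/2}\bigr).
\]
\end{theorem}

The proofs in \cite{Woo2026b} enlarge the $k$ underlying equations to a system of $2k$ equations. The solutions of the
larger system are counted in the companion paper \cite[\S\S2--10]{Woo2026}, which develops nested efficient
congruencing over $\Z[t]/(t^2)$ for weights obeying certain non-concentration hypotheses. For the monomials of Theorems
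\ref{t1} and \ref{t3} one may instead invoke the multidimensional decoupling theorem of Guo and Zorin-Kranich
\cite{GZK2020}, as is pointed out in \cite{Woo2026}. In either case one arrives at a weighted mean value, and a further
argument is needed to remove the weights from the odd moments.

We use neither of these theorems, nor the larger system. We sum the geometric series in $h$ at the outset, obtaining
\begin{equation}\label{geom}
\biggl|\sum_{1\le h\le X}e(h\theta)\biggr|\le\kappa(\theta),\quad\text{where}\quad
\kappa(\theta)=\min\{X,\|\theta\|^{-1}\}.
\end{equation}
Exponential sums play no further role, and all three theorems follow from the next one.

\begin{theorem}\label{t4}
Let $k\ge 1$, and let $\varphi_1,\ldots,\varphi_k\in\Z[t]$ have non-zero Wronskian. For $\varepsilon>0$, we have
\[
\int_{[0,1)^k}\biggl(\sum_{1\le z\le X}\kappa\bigl(\Phi(z;\balp)\bigr)\biggr)^{\sigma_k}\d\balp
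\ll X^{\sigma_k+\varepsilon}.
\]
\end{theorem}

Since $\kappa^2\le X\kappa$, this also yields the weighted estimates \cite[Lemma 2.1]{Woo2026b} and
\cite[Lemma 2.1]{Woo2026a}. The latter is the input that Wooley combines with Vinogradov's mean value theorem to treat
the Vinogradov system with its linear equation removed.

The sum in Theorem \ref{t4} is the mass that a non-negative measure in the plane assigns to the graph of a polynomial.
Our main idea is to compare this mass with the masses of shorter and thicker $p$-adic strips around the graph, all of
the same area. The comparison, Theorem \ref{inc} below, holds for every finitely supported measure. There are therefore
no hypotheses to carry through an induction, and we may change variables freely. In the application, each of the
shortest strips involves only one value of $z$, so its mass is easily estimated.

The shape of the induction is not new. Nesting over the degree, and the normalisation of polynomials modulo $p$, come
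from Wooley \cite{Woo2019}. The relation between the scales in Lemma \ref{lower} and the use of H\"older's inequality in
\eqref{step} follow the streamlined form of his method given by Guo, Li, Yung and Zorin-Kranich
\cite[\S\S3 and 4]{GLYZ2021}. What we add is the incidence inequality, together with the observation that this scheme
proves it directly in the plane. For $k=2$ the inequality is a weighted $p$-adic relative of the Szemer\'edi--Trotter
theorem for well spaced tubes, which Guth, Solomon and Wang \cite[Theorem 1.1]{GSW2019} proved using Fourier analysis.

In \S2 we state the incidence inequality and prove three lemmas, which are combined in \S3 to establish it. Theorems
\ref{t4}, \ref{t2} and \ref{t1} are deduced in \S4, and Theorem \ref{t3} in \S5. The only fact we need from number
theory is Chebyshev's lower bound for the product of the primes up to a given point.

Throughout, $X$ is large, $\|\theta\|$ is the distance from $\theta$ to the nearest integer, and implicit constants may
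depend on $k$, $s$, $\varepsilon$ and $\bphi$. In \S\S4 and 5, an estimate containing $\varepsilon$ is asserted for
every $\varepsilon>0$.

\section{An auxiliary incidence theorem}
Let $p$ be a prime, and abbreviate $\sigma_k$ to $\sigma$. By a \emph{$k$-system} we mean a $\Z_p$-module
$V\subset\Z_p[t]$ spanned by $k$ polynomials whose reductions modulo $p$ form a basis for the polynomials of degree less
than $k$ over $\mathbb F_p$. For any $\xi\in\Z_p$, the map $V\to\Z_p^k$ that records the first $k$ Taylor coefficients
at $\xi$ is invertible modulo $p$, and hence invertible. Thus $V$ has a basis of the form
\begin{equation}\label{basis}
\psi_j(t)=(t-\xi)^j+p(t-\xi)^k\rho_j(t)\quad(0\le j<k),
\end{equation}
with $\rho_j\in\Z_p[t]$. The factor $p$ appears because $\psi_j$ has degree less than $k$ modulo $p$.

Consider a triple $(V,\mu,n)$, where $V$ is a $k$-system, $\mu$ is a finitely supported non-negative measure on
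$\Z_p\times\Q_p$, and $n\ge0$ is an integer. Let $\cC_a$ be the set of residue classes modulo $p^a$ in $\Z_p$. For
$0\le a\le n$, $I\in\cC_a$ and $P\in V$, define
\[
N_I(P)=\mu\bigl\{(z,y):z\in I,\ y-P(z)\in p^{kn-a}\Z_p\bigr\}
\]
and
\[
U_a=p^{-a}\sum_{I\in\cC_a}\int_VN_I(P)^{\sigma}\d P .
\]
Here ${\rm d}P$ is Haar probability measure, so the integral is just an average over the finite group $V/p^{kn}V$. The
strip measured by $N_I(P)$ has length $p^{-a}$ and thickness $p^{a-kn}$.

Let $D_k(n)$ be the least number such that $U_0\le D_k(n)U_n$ for all $V$ and $\mu$. Since
$N_{\Z_p}\le\sum_{I\in\cC_n}N_I$, H\"older's inequality gives
\begin{equation}\label{triv}
D_k(n)\le p^{\sigma n}.
\end{equation}

\begin{theorem}\label{inc}
For each $k\ge1$ and $\varepsilon>0$ there is a number $C=C(k,\varepsilon)\ge 0$ such that
$D_k(n)\le p^{\varepsilon n+C}$ for all primes $p$ and all $n\ge0$.
\end{theorem}

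Each of the following three lemmas uses the invariance of ${\rm d}P$ under translation. The first is a rescaling.

\begin{lemma}\label{rescale}
When $0\le a\le n$, we have $U_a\le D_k(n-a)U_n$.
\end{lemma}

\begin{proof}
Fix $K=\xi+p^a\Z_p$ and $P\in V$. With $\psi_j$ as in \eqref{basis}, the polynomials $p^{-aj}\psi_j(\xi+p^at)$ are
congruent to $t^j$ modulo $p$, so they span a $k$-system $V'$. To each $P'\in V'$ corresponds a polynomial $Q\in V$ with
$Q(\xi+p^at)=p^{(k-1)a}P'(t)$. Restrict $\mu$ to the points with $z\in K$, and let $\mu'$ be its image under the map
\[
(z,y)\mapsto\bigl(p^{-a}(z-\xi),\ p^{-(k-1)a}(y-P(z))\bigr).
\]
Write $N'$ for the masses attached to $(V',\mu',n-a)$. Suppose that $0\le b\le n-a$ and $I\in\cC_{a+b}$ lies in $K$, and
put $I'=p^{-a}(I-\xi)\in\cC_b$. Since
\[
kn-(a+b)-(k-1)a=k(n-a)-b,
\]
we have $N_I(P+Q)=N'_{I'}(P')$. The definition of $D_k(n-a)$ therefore gives
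\[
\int_{V'}N_K(P+Q)^\sigma\d P'\le D_k(n-a)\,p^{a-n}\sum_{\substack{I\in\cC_n\\ I\subseteq K}}
\int_{V'}N_I(P+Q)^\sigma\d P'.
\]
Integrating over $P\in V$ removes the translation by $Q$. The lemma follows on averaging over $K\in\cC_a$.
\end{proof}

Suppose now that $k\ge2$. For $0\le l<k$ and $1\le a,b\le n$, define
\[
M_l(a,b)=p^{-a-b}\sum_{J\in\cC_b}\ \sideset{}{^*}\sum_{I\in\cC_a}\int_VN_I(P)^{\sigma_l}N_J(P)^{\sigma-\sigma_l}\d P,
\]
where the star means that $I$ and $J$ lie in different classes modulo $p$. When $l=0$, the first factor in the integrand
is $1$. The second lemma brings these mixed moments into play.

\begin{lemma}\label{split}
When $1\le b\le n$, we have $U_0\le U_1+p^{2\sigma b}M_1(1,b)$.
\end{lemma}

\begin{proof}
For $I\in\cC_1$, put $m_I(P)=\mu\{(z,y):z\in I,\ y-P(z)\in p^{kn}\Z_p\}$, so that $N_{\Z_p}=\sum_Im_I$. Expand the
$\sigma$-th power of this sum. A product whose indices are not all equal is at most $m_Im_J^{\sigma-1}$, where $m_J$ is
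its largest factor and $I$ is another of its indices. Hence
\begin{equation}\label{expand}
N_{\Z_p}^\sigma\le\sum_Im_I^\sigma+p^\sigma\sum_{I\ne J}m_Im_J^{\sigma-1}.
\end{equation}
Take $\psi\in V$ congruent to $1$ modulo $p$. Then $N_I(P)=\sum_{j=1}^pm_I(P+jp^{kn-1}\psi)$, and so
\[
\int_VN_I(P)^\sigma\d P\ge\sum_{j=1}^p\int_Vm_I(P+jp^{kn-1}\psi)^\sigma\d P=p\int_Vm_I(P)^\sigma\d P .
\]
Thus the first term on the right of \eqref{expand} has integral at most $U_1$. In the second term we use $m_I\le N_I$ and
\[
m_J^{\sigma-1}\le\biggl(\sum_{J'\in\cC_b,\,J'\subseteq J}N_{J'}\biggr)^{\sigma-1}
\le p^{(\sigma-2)b}\sum_{J'\in\cC_b,\,J'\subseteq J}N_{J'}^{\sigma-1}.
\]
Its integral is then at most $p^{\sigma+1+(\sigma-1)b}M_1(1,b)\le p^{2\sigma b}M_1(1,b)$.
\end{proof}

In the third lemma we move the graph while holding its strip over $J$ fixed. Away from $J$, these motions form a system
of lower rank.

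\begin{lemma}\label{lower}
Let $1\le l<k$, and let $a,b,c$ be integers with $1\le b\le n$, $1\le a\le c\le n$ and $lc=(k-l+1)b$. Then
$M_l(a,b)\le D_l(c-a)M_l(c,b)$.
\end{lemma}

\begin{proof}
Fix $J=\xi+p^b\Z_p$ and $P\in V$. By \eqref{basis}, the polynomials $\psi_j(t)/(t-\xi)^{k-l}$ with $k-l\le j<k$ span an
$l$-system $V'$. Put
\[
w(t)=p^{kn-lc}(t-\xi)^{k-l},
\]
so that $wP'\in V$ for all $P'\in V'$. For $z\in J$ we have $w(z)\in p^{kn-b}\Z_p$, whence
\begin{equation}\label{fixed}
N_J(P+wP')=N_J(P).
\end{equation}
For $z\not\equiv\xi\pmod p$, on the other hand, $w(z)$ is $p^{kn-lc}$ times a unit. Restrict $\mu$ to the points with
$z\not\equiv\xi\pmod p$, and let $\mu'$ be its image under the map
\[
(z,y)\mapsto\bigl(z,\ (y-P(z))/w(z)\bigr).
\]
Write $N'$ for the masses attached to $(V',\mu',c)$, and let $I\in\cC_a\cup\cC_c$. Then $N'_I(P')=0$ if $I$ lies in the
class of $\xi$ modulo $p$, and $N'_I(P')=N_I(P+wP')$ otherwise. Lemma \ref{rescale}, with $l$ in place of $k$, now shows
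that
\[
p^{-a}\sideset{}{^*}\sum_{I\in\cC_a}\int_{V'}N_I(P+wP')^{\sigma_l}\d P'
\le D_l(c-a)\,p^{-c}\sideset{}{^*}\sum_{I\in\cC_c}\int_{V'}N_I(P+wP')^{\sigma_l}\d P'.
\]
Multiply both sides by $N_J(P)^{\sigma-\sigma_l}$, and use \eqref{fixed} to write this factor as
$N_J(P+wP')^{\sigma-\sigma_l}$ inside the integrals. Integrating over $P\in V$ removes the translation by $wP'$, and
averaging over $J\in\cC_b$ completes the proof.
\end{proof}

\section{The induction}
We now combine the lemmas of \S2 in an induction on $k$ and, for each $k$, on $n$.

\begin{proof}[The proof of Theorem \ref{inc}]
When $k=1$, the value $P(z)$ is uniformly distributed in $\Z_p$ for each $z\in\Z_p$. Hence
$U_a=p^{-n}\mu(\Z_p\times\Z_p)$ for every $a$, and $D_1(n)=1$.

Let $k\ge2$, and assume the theorem for smaller values of $k$. Given $\varepsilon>0$, put
\[
\delta=\varepsilon/(2k^2)\quad\text{and}\quad r=\lceil(2\sigma+1)/\delta\rceil .
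\]
The inductive hypothesis, applied with $\delta/(2k)$ in place of $\varepsilon$, provides an integer $b_0\ge k$, depending
only on $k$ and $\varepsilon$, for which
\begin{equation}\label{hyp}
D_l(m)\le p^{\delta b}\quad(1\le l<k,\ b\ge b_0,\ 0\le m\le kb).
\end{equation}
We take $b_0$ so large that also $2^{-\varepsilon}+2^{-b_0}\le1$. Put $b_1=(k!)^rb_0$ and $C=\sigma k^rb_1$.

The bound $D_k(n)\le p^{\varepsilon n+C}$ holds for $n\le k^rb_1$ by \eqref{triv}. Let $n>k^rb_1$, assume the bound for
smaller values of $n$, and consider a triple $(V,\mu,n)$. If $U_n=0$, then $U_0=0$ by \eqref{triv}. Otherwise we multiply
$\mu$ by a constant so that $p^{\varepsilon n+C}U_n=1$, and we must show that $U_0\le1$. By Lemma \ref{rescale},
\begin{equation}\label{decay}
U_a\le p^{-\varepsilon a}\quad(1\le a\le n).
\end{equation}

For $i\ge0$, let $\cB_i$ be the set of positive multiples $b$ of $(k!)^ib_0$ with $k^ib\le n$. For $b\in\cB_0$ and
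$0\le l<k$, define $x_l(b)$, allowing the value $+\infty$, by
\begin{equation}\label{xdef}
p^{-(k-l)b\,x_l(b)}=\max\bigl\{M_l(a,b):1\le a\le n,\ la\le(k-l+1)b\bigr\}.
\end{equation}
H\"older's inequality gives $M_l(a,b)\le U_a^{\sigma_l/\sigma}U_b^{1-\sigma_l/\sigma}$. It follows from \eqref{decay} that
\begin{equation}\label{start}
x_l(b)\ge0\quad\text{and}\quad x_0(b)\ge\varepsilon/k=2k\delta .
\end{equation}

Suppose that $b\in\cB_{i+1}$ and $1\le l<k$. Put $c=(k-l+1)b/l$, and note that $c\le kb$ and $c\in\cB_i$. With
$\theta=1/(k-l+1)$, we have
\[
\sigma_l=\theta(\sigma-\sigma_{k-l})+(1-\theta)\sigma_{l-1},
\]
because $\sigma_l-\sigma_{l-1}=l$ and $\sigma-\sigma_{k-l}-\sigma_{l-1}=l(k-l+1)$. Hence Lemma \ref{lower}, the bound
\eqref{hyp} and H\"older's inequality show that for $1\le a\le c$,
\begin{equation}\label{step}
M_l(a,b)\le p^{\delta b}M_l(c,b)\le p^{\delta b}M_{k-l}(b,c)^{\theta}M_{l-1}(c,b)^{1-\theta}.
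\end{equation}
Since $(k-l)b\le(l+1)c$ and $(l-1)c\le(k-l+2)b$, the definition \eqref{xdef} applies to both moments on the right. It gives
\[
M_{k-l}(b,c)^\theta\le p^{-b\,x_{k-l}(c)}\quad\text{and}\quad M_{l-1}(c,b)^{1-\theta}\le p^{-(k-l)b\,x_{l-1}(b)}.
\]
On taking the maximum over $a$ in \eqref{step}, we obtain
\begin{equation}\label{rec}
x_l(b)\ge x_{l-1}(b)+\frac{x_{k-l}(c)}{k-l}-\delta .
\end{equation}

We claim that $x_l(b)\ge il\delta$ whenever $b\in\cB_i$ and $1\le l<k$. For $i=0$ this is part of \eqref{start}. If the
claim holds for $i$, and $b\in\cB_{i+1}$, then \eqref{rec} gives $x_l(b)\ge x_{l-1}(b)+(i-1)\delta$ for $1\le l<k$. Thus,
by \eqref{start},
\[
x_l(b)\ge2k\delta+(i-1)l\delta\ge(i+1)l\delta,
\]
and the claim follows by induction.

Now $b_1\in\cB_r$, so $x_1(b_1)\ge r\delta\ge2\sigma+1$, and hence $M_1(1,b_1)\le p^{-(2\sigma+1)b_1}$. By Lemma
\ref{split} and \eqref{decay}, we conclude that
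\[
U_0\le p^{-\varepsilon}+p^{-b_1}\le2^{-\varepsilon}+2^{-b_0}\le1 .
\]
This closes both inductions.
\end{proof}

\section{Moment estimates for general systems}
To apply Theorem \ref{inc}, we divide the range of $z$ into a few progressions, on each of which the polynomials
$\varphi_j$ give rise to a $k$-system. We continue to write $\sigma=\sigma_k$.

\begin{proof}[The proof of Theorem \ref{t4}]
The $O(1)$ integers $z$ with $W(z)=0$ contribute $O(X)$ to the sum, and may be discarded. For the other integers $z$ in
$[1,X]$ we have $0<|W(z)|\le X^{O(1)}$. By Chebyshev's bound, there is a number $L\ll\log X$ such that the product of the
primes up to $L$ exceeds all of these values. These integers $z$ are therefore covered by at most $L^2$ progressions
$\xi$ modulo $p$, with $p$ prime, $1\le\xi\le p\le L$ and $p\nmid W(\xi)$. Fix such a progression, and put
\[
S(\balp)=\sum_{0\le u\le(X-\xi)/p}\kappa\bigl(\Phi(\xi+pu;\balp)\bigr).
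\]
By the triangle inequality in $L^\sigma$, it suffices to show that $S(\balp)^\sigma$ has integral
$O(X^{\sigma+\varepsilon})$, uniformly in $p$ and $\xi$.

The first $k$ Taylor coefficients of $\varphi_1,\ldots,\varphi_k$ at $\xi$ form an integer matrix. Its determinant
$\Delta$ divides $W(\xi)$, so $p\nmid\Delta$. The adjugate matrix supplies integer linear combinations
$\omega_0,\ldots,\omega_{k-1}$ of $\varphi_1,\ldots,\varphi_k$ with
\[
\omega_j(t)\in\Delta(t-\xi)^j+(t-\xi)^k\Z[t].
\]
The polynomials $\chi_j(t)=p^{-j}\omega_j(\xi+pt)$ lie in $\Z[t]$ and are congruent to $\Delta t^j$ modulo $p$. They
therefore span a $k$-system $V$.

Choose $n$ with $p^n\le X<p^{n+1}$, put $q=p^{kn}$, and fix $\balp$. Let $\mu$ place the mass
\[
\kappa\bigl(\Phi(\xi+pu;\balp)+y/q\bigr)
\]
at each integer point $(u,y)$ with $0\le u\le(X-\xi)/p$ and $0\le y<q$. If $P=\sum_jc_j\chi_j$ with $\mathbf c\in\Z^k$,
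then $P(t)/q=\Phi(\xi+pt;\bbet_{\mathbf c})$ for some $\bbet_{\mathbf c}\in\Q^k$ independent of $\balp$. Thus
$N_{\Z_p}(P)=S(\balp+\bbet_{\mathbf c})$, and
\[
U_0=q^{-k}\sum_{\mathbf c\in\{1,\ldots,q\}^k}S(\balp+\bbet_{\mathbf c})^\sigma .
\]
Since $0\le u<p^n$, a class $I\in\cC_n$ contains at most one value of $u$. For any $P\in V$, the mass $N_I(P)$ is
therefore either zero, or of the form
\[
\sum_{j=1}^{p^n}\kappa(\theta+jp^{-n})\ll X+\sum_{1\le j\le p^n}\frac{p^n}{j}\ll X\log X,
\]
with $\theta$ real. So $U_n\ll(X\log X)^\sigma$, and Theorem \ref{inc} yields
\[
q^{-k}\sum_{\mathbf c\in\{1,\ldots,q\}^k}S(\balp+\bbet_{\mathbf c})^\sigma
\ll L^CX^\varepsilon(X\log X)^\sigma\ll X^{\sigma+2\varepsilon},
\]
uniformly in $\balp$. As $S$ has period $1$ in each variable, the required bound follows on integrating over
$\balp\in[0,1)^k$.
\end{proof}

\begin{proof}[The proof of Theorems \ref{t1} and \ref{t2}]
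By \eqref{geom} and Theorem \ref{t4}, we have $B_{\sigma,k}(X;\bphi)\ll X^{\sigma+\varepsilon}$. For $0<s\le\sigma$,
H\"older's inequality then gives
\[
B_{s,k}(X;\bphi)\le B_{\sigma,k}(X;\bphi)^{s/\sigma}\ll X^{s+\varepsilon},
\]
which is Theorem \ref{t2}. The Wronskian of $1,t,\ldots,t^{k-1}$ is a non-zero constant, so Theorem \ref{t1} follows in
the same range. For $s>\sigma$, the trivial bound $X^2$ for the exponential sum gives
\[
B_{s,k}(X)\le X^{2(s-\sigma)}B_{\sigma,k}(X)\ll X^{2s-\sigma+\varepsilon}.\qedhere
\]
\end{proof}

\section{Moment estimates without a constant term}
It remains to treat $C_{s,k}(X)$. We restore the missing constant term by averaging over shifts of $z$. This device is
taken from \cite[\S4]{Woo2026b}, and has antecedents in \cite{BW2017, Woo2015, Woo2026a}. Because our summands are
non-negative, it can be applied directly to the integrand.

\begin{proof}[The proof of Theorem \ref{t3}]
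Put $\tau=k(k+3)/2$, so that $\tau+1=\sigma_{k+1}$, and write $P(z)=\alpha_0+\alpha_1z+\ldots+\alpha_kz^k$. Replacing $X$
by $2X$ can only increase $\kappa$. Hence Theorem \ref{t4}, applied to $1,t,\ldots,t^k$ with $2X$ in place of $X$, gives
\begin{align*}
X^{\tau+1+\varepsilon}&\gg\int_{[0,1)^{k+1}}\biggl(\sum_{1\le z\le2X}\kappa(P(z))\biggr)^{\tau+1}\d\balp\\
&\ge\sum_{1\le v\le X}\int_{[0,1)^{k+1}}\kappa(P(v))\biggl(\sum_{1\le z\le X}\kappa(P(v+z))\biggr)^{\tau}\d\balp .
\end{align*}
The substitution $P(t)\mapsto P(v+t)$ acts on the coefficients by an integer matrix of determinant $1$, and so preserves
the measure on $(\mathbb R/\Z)^{k+1}$. Each term in the sum over $v$ is thus unchanged if $v$ is replaced by $0$. It
follows that
\[
\int_{[0,1)^{k+1}}\kappa(\alpha_0)\biggl(\sum_{1\le z\le X}\kappa(P(z))\biggr)^{\tau}\d\balp\ll X^{\tau+\varepsilon}.
\]
Restrict this integral to $0\le\alpha_0\le1/X$. In that range $\kappa(\alpha_0)=X$, and
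$\kappa(\alpha_0+\theta)\ge\frac12\kappa(\theta)$ for all real $\theta$. By \eqref{geom}, we deduce that
\[
C_{\tau,k}(X)\le\int_{[0,1)^k}\biggl(\sum_{1\le z\le X}\kappa(\alpha_1z+\ldots+\alpha_kz^k)\biggr)^\tau\d\balp
\ll X^{\tau+\varepsilon}.
\]
As in \S4, we have $C_{s,k}(X)\le C_{\tau,k}(X)^{s/\tau}$ for $0<s\le\tau$, and
$C_{s,k}(X)\le X^{2(s-\tau)}C_{\tau,k}(X)$ for $s>\tau$. The theorem follows.
\end{proof}

\end{document}
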